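\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,euscript}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\g}{\mathfrak g}
\newcommand{\be}{\mathfrak b}
\newcommand{\n}{\mathfrak n}
\newcommand{\te}{\mathfrak t}
\newcommand{\el}{\mathfrak l}
\newcommand{\me}{\mathfrak m}
\newcommand{\gL}{\mathfrak L}
\newcommand{\gP}{\mathfrak P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cz}{\mathcal Z}
\newcommand{\gS}{\EuScript S}
\newcommand{\gZ}{\EuScript Z}
\newcommand{\vth}{\vartheta}
\newcommand{\bbk}{\Bbbk}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\ps}{[\![s]\!]}
\newcommand{\ls}{(\!(s)\!)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
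\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hot}{ht}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\trdeg}{tr.deg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Maximal Poisson-commutative subalgebras]{Maximal Poisson-commutative subalgebras of $\gS(\g)$ associated with periodic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panyushev and Yakimova attached a Poisson-commutative subalgebra $\gZ\subset\gS(\g)^{\g_0}$ to every finite order automorphism $\vth$ of a semisimple Lie algebra $\g$. For involutions with a good generating system, they proved that $\gZ$ and $\gS(\g_0)^{\g_0}$ generate a polynomial maximal Poisson-commutative subalgebra of $\gS(\g)^{\g_0}$. We remove this hypothesis and give free generators in the four remaining cases. More generally, for every $\vth$, the algebraic closure of $\gZ$ in $\gS(\g)$ is polynomial and maximal, and $\gS(\g)$ is free over it. We also prove their conjecture that every periodic contraction of $\g$ has index $\rk\g$.
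\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $\bbk$ is an algebraically closed field of characteristic zero and $\g$ is a semisimple Lie algebra of rank $l$ over $\bbk$. Let $\vth$ be an automorphism of $\g$ of order $m\ge2$, let $\zeta$ be a primitive $m$-th root of unity, and let $\g_k$ be the $\zeta^k$-eigenspace of $\vth$. Multiplying the bracket $\g_i\times\g_j\to\g$, $0\le i,j<m$, by $t$ whenever $i+j\ge m$, one obtains a pencil of Lie algebras $\g_{(t)}$, $t\in\bbk\cup\{\infty\}$. The algebra $\g_{(0)}$ is the \emph{periodic contraction} of $\g$. Let $\cz_t\subset\gS(\g)$ be the algebra of symmetric invariants of $\g_{(t)}$. The algebras $\cz_t$ with $\ind\g_{(t)}=l$ generate a Poisson-commutative subalgebra $\gZ\subset\gS(\g)^{\g_0}$, see \cite{PY18,PY21}. Write $\tilde\gZ$ for the algebra generated by $\gZ$ and $\gS(\g_0)^{\g_0}$.

For reductive $\mathfrak q$, let $\bb(\mathfrak q)$ be the dimension of a Borel subalgebra. By \cite[Prop.~1.1]{MY}, the transcendence degree of a Poisson-commutative subalgebra of $\gS(\g)^{\g_0}$ is at most
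\[
 \bb(\g,\vth)=\bb(\g)-\bb(\g_0)+\rk\g_0 .
\]

For $m=2$, Panyushev and Yakimova \cite{PY18} showed that $\gZ$ attains this bound. Their main theorem says that $\tilde\gZ$ is polynomial and maximal Poisson-commutative in $\gS(\g)^{\g_0}$, provided that $\gS(\g)^\g$ has a \emph{good generating system}, that is, basic invariants whose components of highest $\g_1$-degree are algebraically independent. This excludes four indecomposable symmetric pairs,
\[
 (E_6,F_4),\quad (E_6,D_5+T_1),\quad (E_7,E_6+T_1),\quad (E_8,E_7+A_1),
\]
for which $\cz_0$ is not polynomial \cite{Y17}. For $m\ge3$ less was known. The bound is attained if $\ind\g_{(0)}=l$, and polynomiality and maximality hold under further assumptions \cite{PY21}. The equality $\ind\g_{(0)}=l$ is Conjecture~3.1 of \cite{PY23}, where it is verified in many cases. Our results need none of these assumptions.

\begin{main}\label{A}
Let $\vth$ be any automorphism of finite order.
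\begin{itemize}
\item[\sf(i)] We have $\ind\g_{(0)}=\rk\g$ and $\trdeg\gZ=\bb(\g,\vth)$.
\item[\sf(ii)] The algebraic closure $\overline\gZ$ of $\gZ$ in $\gS(\g)$ is a polynomial algebra. It is the unique maximal Poisson-commutative subalgebra of $\gS(\g)^{\g_0}$ containing $\gZ$, and $\gS(\g)$ is a free $\overline\gZ$-module.
\end{itemize}
\end{main}

\begin{main}\label{B}
For every involution, $\tilde\gZ=\overline\gZ$. Hence $\tilde\gZ$ is a polynomial maximal Poisson-commutative subalgebra of $\gS(\g)^{\g_0}$.
\end{main}

Free generators for the four pairs above are listed in Theorem~\ref{four}. For $m\ge3$ we do not give explicit generators in general, and we do not claim that $\tilde\gZ=\overline\gZ$. Both theorems rest on a statement about the twisted loop algebra.

\begin{main}\label{C}
The invariants of the parahoric group $G\ps^\vth$ on the pro-nilpotent radical $(s\g\ps)^\vth$ of its Lie algebra form a polynomial ring $R$ in countably many variables.
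\end{main}

The ring $R$ is a local version of the base of a parahoric Hitchin system. Slofstra \cite{Sl} treated the Iwahori case. Baraglia and Kamgarpour \cite{BK} computed the image of the parabolic Hitchin map for classical groups and $G_2$, and found that it can be singular in type $D$. In that type, the image is replaced by a smooth base in \cite{BDDP,WWW}.

The ring $R$ is also studied in \cite{PY21,PY25}, and the introduction to \cite{PY25} asserts that it is not polynomial for some $\vth$. Theorem~\ref{C} contradicts that assertion. The ring $R$ does contain $\cz_0$, which may be non-polynomial, but generators of $\cz_0$ need not be indecomposable in $R$. For the four pairs above we verify Theorem~\ref{C} directly in Section~\ref{s:seven}.

In Section~\ref{s:slice} we construct a slice of Kostant--Drinfeld--Sokolov type whose coordinate ring is finite over $R$. It is an analogue of a very stable upward flow of Hausel and Hitchin \cite{HH}, and it yields the index at once. Section~\ref{s:seven} treats seven special automorphisms. Section~\ref{s:poly} proves Theorem~\ref{C} by induction, using Zariski's method of splitting off a variable by a derivation, and Hecke modifications as in Ng\^o's work \cite{Ngo}. In Section~\ref{s:max} we return to $\gS(\g)$. The dimension estimate there adapts Ginzburg's proof that the global nilpotent cone is isotropic \cite{Gi}, whose parahoric version is in \cite{BKV}.

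\section{Preliminaries on twisted loop algebras}

\subsection{The algebra $R$}
Let $G$ be the simply connected group with Lie algebra $\g$. Then $G_0=G^\vth$ is connected \cite{St}. Until Section~\ref{s:max} we only assume that $\vth^m=1$. Let $\vth$ act on $\g\ls$ and $G\ls$ by $\gamma(s)\mapsto\vth(\gamma(\zeta^{-1}s))$. Put $t=s^m$ and
\[
 \gL=\g\ls^\vth,\quad \gP=\g\ps^\vth,\quad X=\prod_{k\ge1}s^k\g_k,\quad \cP=G\ps^\vth=G_0\ltimes\cP^+ .
\]
The constant term of the Killing form is an invariant pairing on $\gL$, for which $\gP$ and $X$ are each other's annihilators. Let $\bbk[X]$ be the polynomial ring in the coordinates on $X$, and put $R=R(\g,\vth)=\bbk[X]^\cP$. This is a normal domain.

A linear coordinate on $s^k\g_k$ has \emph{degree} $1$ and \emph{order} $k$. The \emph{level} is the order minus the degree. The part of $R$ of level zero is $\bbk[\g_1]^{G_0}$, which is polynomial by Vinberg's theorem \cite{Vi}.

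Choose basic invariants $H_1,\dots,H_l\in\bbk[\g]^G$ of degrees $d_j$ with $H_j\circ\vth=\varepsilon_jH_j$. For $\gamma\in X$ write $H_j(\gamma)=\sum_nH_{j,n}(\gamma)s^n$, where $n$ runs over the integers with $\zeta^n=\varepsilon_j$. Then $H_{j,n}\in R$ has degree $d_j$ and order $n$. Let $\cH\subset R$ be the algebra generated by all $H_{j,n}$.

\subsection{Relation to the pencil}\label{ss:pencil}
We have $\g_{(0)}=\gP/t\gP$ and $\g_{(0)}^*=X/tX$. Identify $\g^*$ with $\g$, and for $\xi=\xi_1+\dots+\xi_m$ with $\xi_k\in\g_k$ put $\xi(s)=\sum_{k=1}^ms^k\xi_k\in X$. Thus $\xi_m\in\g_0$. Restriction to these elements is a homomorphism $\res:R\to\gS(\g)^{\g_0}$ with the following properties.
\begin{itemize}
\item The algebra $\gZ_\times=\res\cH$ is generated by the $\cz_t$ with $t\ne0,\infty$, because such a $\cz_t$ is generated by the functions $H_j(\xi(s))$ with $s^m=t$.
\item We have $\cz_0\subset\res R$, because invariant functions on $X/tX$ belong to $R$.
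\item The element $\res H_{j,n}$ is zero for $n>md_j$ and lies in $\gS(\g_0)^{\g_0}$ for $n=md_j$.
\end{itemize}

\subsection{Kostant's theorem}
Let $\g=\n_-\oplus\te\oplus\n$ be a triangular decomposition, $\be_-=\n_-\oplus\te$, and let $e_0=\sum e_i$ be a sum of simple root vectors. Let $\mathfrak v$ be a complement to $[\n_-,e_0]$ in $\be_-$, graded by height. By \cite{K63,K78}, the action map $N_-\times(e_0+\mathfrak v)\to e_0+\be_-$ is an isomorphism, the $H_j$ are coordinates on $e_0+\mathfrak v$, and $e_0+\be_-$ consists of regular elements. Moreover, at any regular $x\in\g$ the differentials of the $H_j$ form a basis of $\g^x$. We use these facts with coefficients in arbitrary $\bbk$-algebras.

\section{Slices and the index of $\g_{(0)}$}\label{s:slice}

Take a $\vth$-stable triangular decomposition, with simple roots $\alpha_i$. Call $y\in\te^\vth$ \emph{admissible} if all $y_i=\alpha_i(y)$ are positive integers and $\tau=\vth\circ\zeta^{-y}$ permutes suitably chosen simple root vectors $e_i$. In this case
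\[
 e=\sum s^{y_i}e_i\in X .
\]
Admissible elements exist: take an eigenvector of $\vth$ in the sum of the root spaces over each orbit of simple roots.

Suppose that all $y_i\le m$. If $f\in\be_-$ has weight $-\beta$, give $s^kf$ the degree $\hot\beta+1$ and the order $k+\beta(y)$. Choose a bigraded complement $V=\prod V_{n,d}$ to $[\n_-\ls\cap\gP,e]$ in $\be_-\ls\cap X$, where $n$ is the order and $d$ is the degree. We call $\Sigma=e+V$ a \emph{slice} and put $B=\bbk[\Sigma]$. The restriction $R\to B$ respects both gradings, since $R$ is invariant under the maximal torus of $G_0$.

Conjugation by $s^{-y}$ takes $e$ to $e_0$. It identifies $V_{n,d}$ with the $\zeta^n$-eigenspace of $\tau$ in
\begin{equation}\label{eq:V}
 \langle\g_{-\beta}\mid\hot\beta=d-1,\ \beta(y)<n\rangle\,\big/\,
 \big[\langle\g_{-\beta}\mid\hot\beta=d,\ \beta(y)\le n\rangle,e_0\big].
\end{equation}
Here $n\ge1$, and the first space is $\te$ if $d=1$. The linear part of $H_{j,n}|_\Sigma$ is the natural map $V_{n,d_j}\to\be_-/[\n_-,e_0]$ followed by the differential of $H_j$ at $e_0$.

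\begin{lm}\label{count}
The $H_{j,n}$ with $n\ge md_j$, together with $\bb(\g)-\bb(\g_0)$ further elements, freely generate $B$.
\end{lm}
\begin{proof}
If $n\ge md$, the conditions on $\beta(y)$ in \eqref{eq:V} are void. So the linear parts of these $H_{j,n}$ form a basis of coordinates in the range $n\ge md$. It remains to count the other coordinates. The $\tau$-modules $\be_-/[\n_-,e_0]$ and $\te$ are isomorphic, so the $\varepsilon_j$ are the eigenvalues of $\tau$ on $\te$, and $\rk\g_0$ of them equal $1$. As $\ad e$ is injective on $\n_-\ls$,
\[
 \sum_d\dim V_{n,d}=\#\{j\mid\varepsilon_j=\zeta^n\}-\dim\{f\in\n_-\cap\g_0\mid[y,f]=-nf\}.
\]
The required number is therefore
\[
 \#\{(j,n)\mid \zeta^n=\varepsilon_j,\ 0<n<md_j\}-\dim(\n_-\cap\g_0)=\textstyle\sum d_j-\bb(\g_0)=\bb(\g)-\bb(\g_0).\qedhere
\]
\end{proof}

Call the slice \emph{finite} if $B$ is a finite $\cH$-module.

\begin{prop}\label{finite}
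Choose the triangular decomposition and the admissible element $y$ so that the norm $|y|$ is minimal. Then all $y_i\le m$, and the slice is finite.
\end{prop}
\begin{proof}
If $y_i>m$, we can decrease $|y|$ by subtracting $m$ from the labels in the $\tau$-orbit of $i$. So all $y_i\le m$. By Lemma~\ref{count} and the graded Nakayama lemma, it now suffices to show that $e$ is the only nilpotent element of $\Sigma$.

Let $\gamma\in\Sigma$ be nilpotent. By Kostant's theorem, $\gamma=\Ad(n)e$ for a unique $n\in N_-\ls$, and $n$ is $\vth$-fixed by uniqueness. Write $n=gs^{-\mu}u$ with $g\in G\ps$, $u\in N\ls$ and $\mu$ in the coroot lattice. If $v$ is a highest vector of fundamental weight $\omega$, then $nv$ is $v$ plus lower terms, and it has valuation $-\omega(\mu)$. Hence $\mu$ is a non-negative combination of simple coroots, and $\mu=0$ only if $n\in N_-\ps$.

Put $y'=y-\mu$. The simple root components of $\Ad(g^{-1})\gamma\in s\g\ps$ are $s^{\alpha_i(y')}e_i$, so all $\alpha_i(y')>0$. Since $n$ is $\vth$-fixed,
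\[
 g^{-1}\vth(g)\in s^{-\mu}(\zeta^{-1}s)^{\tau\mu}N\ls .
\]
The left side is regular at $s=0$. Hence $\tau\mu=\mu$, and $g(0)$ conjugates $\vth$ into $\Ad(N)\,\tau\zeta^{y'}$. A semisimple element of this coset is $N$-conjugate to $\tau\zeta^{y'}$. So a conjugate of $y'$ is admissible. If $\mu\ne0$, then $|y|^2=|y'|^2+2(y',\mu)+|\mu|^2>|y'|^2$, which is impossible.

Thus $n=\exp\eta$ with $\eta\in\n_-\ls\cap\gP$. If $\eta\ne0$ and $\eta'$ is its component of least height, then $[\eta',e]$ is a nonzero component of $\gamma-e\in V$. This contradicts the choice of $V$.
\end{proof}

\begin{prop}\label{trans}
Let $\Sigma$ be a finite slice.
\begin{itemize}
\item[\sf(i)] There is $\gamma\in\Sigma$ with $X=[\gP,\gamma]+V$ and $[\gL,\gamma]\cap X=[\gP,\gamma]$.
\item[\sf(ii)] The set $\cP\cdot\Sigma$ is dense modulo every power of $s$, and the restriction $R\to B$ is injective.
\item[\sf(iii)] For large $N$, let $P=\bbk[H_{j,n}\mid n>N]$. Then $R=R'\otimes P$ and $B=B'\otimes P$, where $R'\subset B'$ is a finite extension of finitely generated algebras.
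\end{itemize}
\end{prop}
\begin{proof}
(i) The module $\Omega_{B/\cH}$ is finitely generated and torsion. So there is $\gamma\in\Sigma$ at which the differentials of the $H_{j,n}$ have no common kernel in $V$. These differentials vanish on $[\gL,\gamma]$, so $V\cap[\gL,\gamma]=0$. Filtering by height, we get
\begin{equation}\label{eq:dec}
 \be_-\ls\cap X=[\n_-\ls\cap\gP,\gamma]\oplus V .
\end{equation}
Suppose that $\eta\in\n_-\ls^\vth$ and $[\eta,\gamma]\in X$. Then $[\eta,\gamma]\in[\n_-\ls\cap\gP,\gamma]$ by \eqref{eq:dec}. As $\ad\gamma$ is injective on $\n_-\ls$, we conclude that $\eta\in\gP$.

The $\bbk[\![t]\!]$-submodule $[\gP,\gamma]+(\be_-\ls\cap X)$ of $X$ has annihilator
\[
 \{\eta\in\gL\mid[\eta,\gamma]\in X\}\cap(\gP+\n_-\ls^\vth),
\]
which equals $\gP$ by the previous paragraph. So this submodule is $X$, and $X=[\gP,\gamma]+V$ by \eqref{eq:dec}. The second equality follows, because $V\cap[\gL,\gamma]=0$.

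(ii) By (i), the action map $\cP\times\Sigma\to X$ is submersive at $(1,\gamma)$ modulo every power of $s$.

(iii) As $R$ is normal, the trace makes it a direct summand of $B$. So $R$ is a finite $\cH$-module. Take $N$ larger than all $md_j$ and than the orders of its generators. Let $R'$ and $B'$ be generated by the elements of order at most $N$, and apply Lemma~\ref{count}.
\end{proof}

Part (iii) allows us to apply the usual facts on finite morphisms to $R\subset B$.

\begin{thm}\label{index}
For every $\vth$, we have $\ind\g_{(0)}=\rk\g$.
\end{thm}
\begin{proof}
Take $\gamma$ as in Proposition~\ref{trans}(i). Then $X/[\gP,\gamma]$ is a lattice in $\gL/[\gL,\gamma]$, which has dimension $l$ over $\bbk(\!(t)\!)$ because $\gamma$ is regular. Reducing modulo $t$, we see that the coadjoint orbit of the image of $\gamma$ in $\g_{(0)}^*$ has codimension $l$. The inequality $\ind\g_{(0)}\ge l$ holds by semicontinuity.
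\end{proof}

\section{Seven explicit slices}\label{s:seven}

In the cases of this section, $R=B$. To see this we need to know when the map $V_{n,d}\to\be_-/[\n_-,e_0]$ is injective.

Let $\g=\bigoplus\g(i)$ be the grading defined by $y-\rho^\vee$. Put $\el=\g(0)$, and let $e_\el$ be the component of $e_0$ in $\el$. For $i\ge0$, put
\[
 U_i=\be_-^{i}/[\n_-^{i},e_0],
\]
where the superscript denotes intersection with $\bigoplus_{j\le i}\g(-j)$. By \eqref{eq:V}, $V_{i+d,d}$ is the part of $U_i$ of degree $d$ on which $\tau=\zeta^{i+d}$. The degrees occurring in $U_0$ are those of the basic invariants of $\el$, and $U_i=\be_-/[\n_-,e_0]$ for large $i$.

For $i\ge1$, decompose $\g(-i)$ under the principal $\mathfrak{sl}_2$ of $\el$. A simple summand occupying the heights $a,\dots,b$ is called a \emph{string} $[a,b]_i$, written $[a]_i$ if $a=b$. The snake lemma gives an exact sequence
\[
 0\to\ker(\ad e_\el|_{\g(-i)})\to U_{i-1}\to U_i\to\operatorname{coker}(\ad e_\el|_{\g(-i)})\to0 .
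\]
Thus a string $[a,b]_i$ removes a degree $a$ from $U_{i-1}$ and adds a degree $b+1$. We obtain the following criterion.
\begin{itemize}
\item[$(*)$] The space $V_{i+d,d}$ injects into $\be_-/[\n_-,e_0]$ if there is no string $[d,b]_j$ with $j>i$ on which $\tau=\zeta^{i+d}$.
\end{itemize}

The following data are read off the root systems, in Bourbaki's numbering. The last line of each item gives the degrees occurring in $V$, at all levels below that of the last string. The level is shown as a subscript.

\begin{enumerate}
\item $(G_2,A_2)$, $m=3$, $y=(1,3)$. Degrees of $U_0$: $1,2$.\\
Strings: $[1,4]_2$, $[5]_4$.\\
$V$: $\{2\}_1$.

\item $(F_4,A_3+A_1)$, $m=4$, $y=(2,2,1,1)$. Degrees of $U_0$: $1,1,2,3$.\\
Strings: $[1]_1$, $[1,5]_1$, $[3]_1$, $[2,6]_2$, $[4]_2$, $[5,9]_3$, $[7]_3$, $[10]_4$, $[11]_5$.\\
$V$: $\{2,6\}_2$, $\{8\}_4$.

\item $(E_6,F_4)$, $m=2$, $\tau\ne1$, $y=(1,2,1,2,1,1)$. For $\tau=1$, the degrees of $U_0$ and the strings are as in (2). For $\tau=-1$, the degrees of $U_0$ are $2,3$ and the strings are $[2,4]_1$, $[3,5]_2$, $[6,8]_3$.\\
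$V$: $\{2\}_0$, $\{2,6\}_2$, $\{2,6,8\}_4$ for $\tau=1$, and $\{3\}_0$, $\{5\}_2$ for $\tau=-1$.

\item $(E_6,D_5+T_1)$, $m=2$, $y=(2,2,1,1,1,1)$. Degrees of $U_0$: $1,1,2,3,4,5$.\\
Strings: $[1,5]_1$, $[1,7]_1$, $[3,5]_1$, $[4,10]_2$, $[6,8]_2$, $[11]_3$.\\
$V$: $\{2,4\}_0$, $\{5\}_1$, $\{2,6,8\}_2$.

\item $(E_7,E_6+T_1)$, $m=2$, $y=(2,1,2,1,1,1,1)$. Degrees of $U_0$: $1,1,2,3,4,5,6$.\\
Strings: $[1]_1$, $[1,9]_1$, $[3,7]_1$, $[5]_1$, $[2,10]_2$, $[4,8]_2$, $[6]_2$, $[7,15]_3$, $[9,13]_3$, $[11]_3$, $[16]_4$, $[17]_5$.\\
$V$: $\{2,4,6\}_0$, $\{2,6,8,10\}_2$, $\{2,6,8,10,12,14\}_4$.

\item $(E_8,E_7+A_1)$, $m=2$, $y=(1,1,1,1,1,1,2,2)$. Degrees of $U_0$: $1,1,2,5,6,8,9,12$.\\
Strings: $[1]_1$, $[1,17]_1$, $[5,13]_1$, $[9]_1$, $[2,18]_2$, $[6,14]_2$, $[10]_2$, $[11,27]_3$, $[15,23]_3$, $[19]_3$, $[28]_4$, $[29]_5$.\\
$V$: $\{2,6,8,12\}_0$, $\{2,8,12,14,18\}_2$, $\{2,8,12,14,18,20,24\}_4$.
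\end{enumerate}
In items (1), (2), (4), (5), (6) we have $\tau=1$. The numbers of positive roots with $m\mid\beta(y)$ are $3,7,20,36,64$, and they identify $\vth$. In (3) the labels of the $\tau$-fixed nodes are even, so $\vth$ is conjugate to $\tau$. The seventh case is a series.
\begin{enumerate}
\item[(7)] $(\mathfrak{sl}_{2q+1},\mathfrak{sp}_{2q})$, $m=4$, $\tau\ne1$, $y=(2,\dots,2,1,1,2,\dots,2)$.
\end{enumerate}

\begin{prop}\label{seven}
In cases (1)--(7) we have $R=B$, and $R$ is generated by $\cH$ and $\bbk[\g_1]^{G_0}$.
\end{prop}
\begin{proof}
In cases (1)--(6), criterion $(*)$ applies at every positive level. In (1) and (2) there is nothing at level zero.

In (3)--(6), consider the level zero part $B_0$ of $B$. On it, the $H_{j,d_j}$ are the restrictions of the $H_j$ to a subspace of a Kostant slice of $\el$. So $B_0$ is finite over $\cH\cap B_0$, and hence over $\bbk[\g_1]^{G_0}$. The little Weyl groups are of types $A_2$, $B_2$, $C_3$, $F_4$. Therefore the polynomial rings $\bbk[\g_1]^{G_0}$ and $B_0$ have the same degrees, and the finite map between them is an isomorphism.

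In (7) we check injectivity directly. The order $n$ is even, since $\tau^2=1$. Let $\eta\in\n_-$ have height $d$, and suppose that $[\eta,e_0]$ involves only roots with $\beta(y)<n$. We must show that $\eta$ involves only roots with $\beta(y)\le n$. This is clear for $d=1$, so let $d\ge2$. The roots of height $d-1$ with $\beta(y)<n$ form an interval on a matrix diagonal. The entries of $[\eta,e_0]$ are the successive differences of those of $\eta$, with zero boundary values. Hence, for each root $\beta$ occurring in $\eta$, deleting either end node gives a root in that interval. If $\beta(y)>n$, then both end labels equal $2$ and $\beta(y)=n+1$. But such a root contains both labels $1$ or neither, so $\beta(y)$ is even, a contradiction.

In all cases $B$ is thus generated by the images of $\cH$ and $\bbk[\g_1]^{G_0}$, and the slice is finite. Now apply Proposition~\ref{trans}(ii).
\end{proof}

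\section{The algebra $R$ is polynomial}\label{s:poly}

We prove Theorem~\ref{C} by induction on $\dim\g$, over all algebraically closed fields of characteristic zero at once. Fix a finite slice $\Sigma$.

\subsection{Two tools}
The first tool shows that certain families are trivial.

\begin{lm}\label{der}
Let $\mathsf R\subset\mathsf B$ be a finite extension of bigraded domains, where $\mathsf R$ is normal and $\mathsf B$ is polynomial, with bihomogeneous generators of positive degree. Let $\lambda$ be either the order or the level, assumed non-negative, and let $\mathsf R_0\subset\mathsf B_0$ be the parts where $\lambda=0$. Suppose that $\mathsf R_0=\bbk[q_1,\dots,q_r]$ is polynomial with bihomogeneous $q_i$, and that its prime elements remain prime in $\mathsf R$. Then $\mathsf R\cong\mathsf R_0\otimes F$ as a $\lambda$-graded $\mathsf R_0$-algebra, where $F=\mathsf R/(q_1,\dots,q_r)$.
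\end{lm}
\begin{proof}
The derivation $\partial=\partial/\partial q_i$ extends to $\Frac\mathsf B_0$. Extend it to $\Frac\mathsf B$ by letting it kill the generators with $\lambda>0$. Then $D_i=\Tr\circ\,\partial/[\mathsf B:\mathsf R]$ is a derivation $\mathsf R\to\Frac\mathsf R$ with $D_i(q_j)=\delta_{ij}$. Its only possible poles are along prime elements $h\in\mathsf R_0$.

The primes of $\mathsf B$ over $h$ are the prime factors $b\in\mathsf B_0$ of $h$. If $b$ has multiplicity $k$ in $h$, then $\partial$ has a pole of order at most $k-1$ along $b$. So for $f\in\mathsf R$, the element $h\,\partial f$ vanishes along every such $b$, and its trace vanishes along $h$. Hence $D_i$ has no poles and preserves $\mathsf R$.

The derivation $D_i$ preserves $\lambda$ and lowers the degree, so it is locally nilpotent. As $D_1q_1=1$, we get $\mathsf R=(\ker D_1)[q_1]$, with $\ker D_1\cong\mathsf R/(q_1)$ containing $q_2,\dots,q_r$. The other $D_i$ descend to $\mathsf R/(q_1)$, and we repeat the argument.
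\end{proof}

The second tool is Hensel's lemma. Let $x\in\g_k$ have semisimple part $c$, and put $M=G^c$, $\me=\g^c$. Then $\ad x$ is invertible on $\me^\perp$. Successive approximation gives an isomorphism
\begin{equation}\label{eq:hensel}
 \cP^+\times_{\cP^+\cap M\ps}\Big(s^kx+\prod_{i>k}s^i\me_i\Big)\ \cong\ s^kx+\prod_{i>k}s^i\g_i .
\end{equation}
It also holds in families where $c$ is fixed and $x$ varies.

\subsection{The case where $\g_0$ has a centre}
Let $\chi\ne0$ be central in $\g_0$. Put $X^+=\bbk\chi\oplus X$, $R^+=\bbk[X^+]^\cP$ and $\Sigma^+=\bbk\chi+\Sigma$. Let $z\in R^+$ be the coordinate along $\chi$, of degree $1$ and order $0$. The $H_{j,n}$ extend to $X^+$, so $B[z]=\bbk[\Sigma^+]$ is finite over $R^+$ by Nakayama's lemma. Parts (ii) and (iii) of Proposition~\ref{trans} hold for $R^+\subset B[z]$, with the same proof.

Lemma~\ref{der}, with $\lambda$ the order, gives $R^+\cong F[z]$, where $F=R^+/(z)\cong R^+/(z-1)$. By homogenisation, the last algebra is $\bbk[\chi+X]^\cP$. By \eqref{eq:hensel}, this is the analogue of $R$ for the proper Levi subalgebra $\g^\chi$, which is polynomial by induction. Thus $F$ and $R^+$ are polynomial, and $B[z]$ is free over $R^+$.

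Restriction to $z=0$ gives $F\subset R\subset B$. We have to show that $F=R$, that is, that no new invariants appear at $z=0$. We begin with the general elements of $\Sigma^+$.

\begin{lm}\label{general}
There is a nonzero $b\in R^+$ with the following property. If $K\supset\bbk$ is algebraically closed and $\gamma\in\Sigma^+(K)$ satisfies $b(\gamma)\ne0$, then:
\begin{itemize}
\item[\sf(i)] $\gamma$ is regular semisimple, and every element of $\gL^\gamma$ whose eigenvalues are integral over $K\ps$ lies in $\gP$;
\item[\sf(ii)] every $\gamma'\in\Sigma^+(K)$ with the same image in $\Spec R^+$ is $\cP(K)$-conjugate to $\gamma$.
\end{itemize}
\end{lm}
\begin{proof}
Let $\delta\in R^+$ be the first nonzero coefficient of the discriminant of $\gamma\in X^+$. For $\delta(\gamma)\ne0$, let $p_\gamma$ be the projection onto $\gL^\gamma$ along $[\gL,\gamma]$. Its coefficients lie in $\bbk[X^+][\delta^{-1}]$.

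(i) For $v\in s^k\g_k$ with $k\ge1$, the eigenvalues of $\ad p_\gamma(v)$ are the derivatives along $v$ of those of $\ad\gamma$. At the generic point of $X^+$, the latter are Puiseux series without negative powers, and their constant terms depend only on $z$. So the eigenvalues of $\ad p_\gamma(v)$ have positive valuation, and this persists wherever $\delta\ne0$. If $a\in\gL^\gamma$ has integral eigenvalues, it is therefore orthogonal to $p_\gamma(v)$, and hence to $v$. Thus $a\in\gP$.

(ii) There is $N$ such that two elements with $\delta\ne0$, which have the same $H_j$ and agree modulo $s^N$, are $\cP^+$-conjugate. Indeed, $p_\gamma$ and the inverse of $\ad\gamma$ on $[\gL,\gamma]$ have poles of bounded order. So successive approximation moves the second element to an element of $\gL^\gamma$ close to $\gamma$, which must be $\gamma$ itself.

By Rosenlicht's theorem, finitely many rational invariants separate the $\cP$-orbits in a dense open stable subset of $X^+$ modulo $s^N$. By density, this subset meets $\Sigma^+$, and the rational invariants embed in $\Frac B[z]$. So they are algebraic over $R^+$. After multiplication by elements of $R^+$ they become integral over $R^+$, hence polynomial. Thus they lie in $\Frac R^+$. Let $b$ be the product of $\delta$, their denominators, and the norm of a nonzero function on $\Sigma^+$ that vanishes outside the open subset.
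\end{proof}

\begin{prop}\label{connected}
We have $F=R$.
\end{prop}
\begin{proof}
Let $r\in R$. We show that $r(\gamma_0)=r(\gamma_0')$ whenever $\gamma_0,\gamma_0'\in\Sigma$ have the same image in $\Spec F$ and $\gamma_0$ is polynomial in $s$. Then $r$ agrees with its normalised trace to $F$ at all such $\gamma_0$. These points are dense, so $r\in F$.

\emph{Step 1: deforming the two points.}
Choose a line through $\gamma_0$ in $\Sigma^+$, consisting of polynomials in $s$, on which $b$ is not identically zero. It gives a point $\gamma\in\Sigma^+(\cO)$, where $\cO$ is a complete discrete valuation ring with residue field $\bbk$. We freely replace $\cO$ by finite extensions, and we let $K$ be the algebraic closure of $\Frac\cO$. Since $B[z]$ is finite and free over $R^+$, the point $\gamma_0'$ lifts to some $\gamma'\in\Sigma^+(\cO)$ with the same image in $\Spec R^+$ as $\gamma$.

By Kostant's theorem, $\gamma'=\Ad(n)\gamma$ with $n\in N_-(\cO\ls)^\vth$. By Lemma~\ref{general}(ii), $\gamma'=\Ad(p)\gamma$ with $p\in\cP(K)$. The centraliser of $\gamma$ in $G$ descends, by means of $\vth$, from $K(s)$ to a torus $T$ over $K(t)$. We have $j=n^{-1}p\in T(K(\!(t)\!))$.

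\emph{Step 2: writing $j$ as a norm.}
Let $L\supset K(s)$ be a finite Galois extension of $K(t)$ that splits $T$. Let $C$ be the normalisation of the $t$-line in $L$, and fix $c\in C$ over $t=0$. Choose $\phi\in L$ with a simple zero at $c$ that is a unit at the other points over $t=0$.

The field $K(\!(t)\!)$ has dimension at most one, so the local norm $T(L_c)\to T(K(\!(t)\!))$ is surjective \cite[Chapters IX, X]{Se}. Let $T^0$ be the group of norms of those points of the split torus whose coordinates are units. It is a connected pro-algebraic group, and its Lie algebra lies in $\gP$ by Lemma~\ref{general}(i). Hence $T^0\subset G(K\ps)$. There is thus a cocharacter $\mu$ of $T_L$ with
\[
 j\in\Nm_{L/K(t)}\mu(\phi)\cdot T^0 .
\]

\emph{Step 3: moving the modification away from $s=0$.}
Let $\mathrm{Gr}\to\mathbb A^1_\cO$ be the Beilinson--Drinfeld Grassmannian whose fibre over $u$ classifies $G$-bundles on the $s$-line trivialised outside $\{s^m=u^m\}$. It is ind-projective \cite[\S3.1]{Zhu}, and its fibre over $u=0$ is $G\ls/G\ps$.

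For $a\in C$ put $j_a=\Nm_{L/K(t)}\mu(\phi-\phi(a))$. This is a rational map $C\times\mathbb A^1\to G$, which is $\vth$-invariant and centralises $\gamma$. By the choice of $\phi$, its polar divisors through $(c,0)$ are among $\{s=0\}$ and the components of $\{s^m=s(a)^m\}$. The divisor $\{s=0\}$ does not occur. Indeed, for generic $a$ the function $\phi-\phi(a)$ is a unit at all points over $t=0$, so $j_a\in T^0$.

Therefore, on a neighbourhood $C'$ of $c$, we can use $j_a$ to glue two trivial bundles along $\{s^m=s(a)^m\}$. This gives a morphism $\psi:C'\to\mathrm{Gr}_K$ over $u=s(a)$, with
\[
 \psi(c)=j\,G\ps=n^{-1}G\ps .
\]
Its image consists of $\vth$-equivariant bundles on which $\gamma$ is a regular section of the adjoint bundle.

\emph{Step 4: specialising.}
We may assume that $\psi$ and $c$ are defined over $\Frac\cO$. Let $Z\subset\mathrm{Gr}$ be the closure of the image of $\psi$. It is an integral scheme, projective and surjective over $\mathbb A^1_\cO$. The two properties at the end of Step 3 are closed conditions, so they hold on $Z$.

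The type of an equivariant bundle at $s=0$ is locally constant, and it is trivial where $u\ne0$. So, \'etale locally on $Z$, our bundle has an equivariant trivialisation modulo any power of $s$, unique up to $\cP$. In such a trivialisation $\gamma$ becomes a point of $X^+$ with unchanged coordinate $z$, since this is true where $u\ne0$. On the special fibre $Z_0$ we have $z=0$, so $r$ defines a regular function on $Z_0$. This function is locally constant, because $r$ is integral over $\cH$ and all $H_{j,n}$ are constant on $Z_0$.

At the points of $Z_0$ with $u\ne0$, the function equals $r(\gamma_0)$. At the specialisation of the $\cO$-point $n^{-1}G\ps$ of $Z$, it equals $r(\gamma_0')$. It remains to see that every connected component of $Z_0$ has a point with $u\ne0$. Consider the Stein factorisation $Z\to Z'\to\mathbb A^1_\cO$. The scheme $Z'$ is integral, finite and surjective over $\mathbb A^1_\cO$. So every irreducible component of its special fibre maps onto $\mathbb A^1_\bbk$. As the fibres of $Z\to Z'$ are connected, the claim follows.
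\end{proof}

This completes the inductive step when $\g_0$ is not semisimple.

\subsection{The case where $\g_0$ is semisimple}
We may assume that $\g$ is simple. Indeed, $R$ is multiplicative in direct sums, and if $\vth$ cyclically permutes $k$ copies of $\mathfrak h$, then projection to one copy identifies $R(\g,\vth)$ with $R(\mathfrak h,\vth^k)$. Rescaling the orders, we may also assume that $m$ is the order of $\vth$.

\begin{lm}\label{rankzero}
If $\bbk[\g_1]^{G_0}=\bbk$, then $(\g,\vth)$ is one of the cases (1), (2), (7) of Section~\ref{s:seven}.
\end{lm}
\begin{proof}
For $m\le2$ the Killing form is a nonconstant invariant on $\g_1$. Let $m\ge3$. The Kac diagram of $\vth$ has a single nonzero label \cite[Chapter~8]{Kac}. For outer automorphisms of $\mathfrak{sl}_{p+2q}$, this gives $\mathfrak{so}_p+\mathfrak{sp}_{2q}$ acting on $\bbk^p\otimes\bbk^{2q}$, and $\operatorname{tr}x^4$ is a nonzero invariant unless $p=1$. Apart from (1) and (2), the other modules $\g_1$ are as follows.
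\begin{itemize}
\item Those with $\dim\g_1>\dim\g_0$: $(A_2,10)$, $(2A_2,6\otimes3)$, $(3A_2,3\otimes3\otimes3)$, $(A_3+A_1,10\otimes2)$, $(A_5+A_2,15\otimes3)$, $(A_8,84)$, $(D_5+A_3,16\otimes4)$, $(2A_4,10\otimes5)$.
\item Those with an invariant quadratic form or determinant: $(G_2,7)$, $(2A_1,2\otimes2)$, $(2A_2,3\otimes3)$, $(B_3+A_1,8\otimes2)$, $(A_5+A_2+A_1,6\otimes3\otimes2)$.
\item Those that map to binary quartics or ternary cubics, where the discriminant is an invariant: $(2A_3+A_1,4\otimes4\otimes2)$, $(A_7+A_1,28\otimes2)$, $(E_6+A_2,27\otimes3)$.
\end{itemize}
All of these have nonconstant invariants.
\end{proof}

In the three cases of the lemma, $R$ is polynomial by Proposition~\ref{seven}. So assume that $R_0=\bbk[\g_1]^{G_0}\ne\bbk$.

The group $\cP$ is connected and has no nontrivial characters. Hence the factors of an invariant are invariant, and $R$ is factorial. Factors of an element of level zero have level zero, so the prime elements of $R_0$ are prime in $R$. Lemma~\ref{der}, with $\lambda$ the level, gives $R\cong R_0\otimes F$. Let $K$ be the algebraic closure of $\Frac R_0$. It suffices to prove that $F\otimes K\cong R\otimes_{R_0}K$ is polynomial. This ring is factorial, because $R\otimes_\bbk K$ is factorial and is a polynomial ring over it.

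By flat base change, $R\otimes_{R_0}K$ is the ring of $\cP$-invariants on the geometric generic fibre of $X\to\Spec R_0$. Let $c$ be the generic point of a Cartan subspace of $\g_1$. Put $M=G^c$, and write $\g^c=\me'\oplus\mathfrak z$ with $\me'$ semisimple and $\mathfrak z$ central. By Vinberg's theory \cite{Vi}, $\me'_1$ consists of nilpotent elements, and the geometric generic fibre of $\g_1\to\Spec R_0$ is $G_0\times_{M^\vth}(c+\me'_1)$. Now \eqref{eq:hensel} gives
\[
 F\otimes K\cong\Big(R(\me',\vth)\otimes K\Big[\prod_{i\ge2}s^i\mathfrak z_i\Big]\Big)^{\Gamma},
\]
where $\Gamma$ is the component group of $M^\vth$. This group is abelian, since $[M,M]$ is simply connected and so $[M,M]^\vth$ is connected.

The ring in brackets is polynomial by induction. Its generators can be chosen to be $\Gamma$-eigenvectors, and all but finitely many of them are fixed, by Proposition~\ref{trans}(iii). The class group of the invariants of a finite abelian linear group is dual to the quotient of that group by its reflection subgroup. So factoriality forces $\Gamma$ to act as a reflection group, and $F\otimes K$ is polynomial. This proves Theorem~\ref{C}.\qed

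\section{The algebra $\overline\gZ$ is polynomial and maximal Poisson-commutative}\label{s:max}

Again let $m\ge2$ be the order of $\vth$. By Lemma~\ref{count}, the $H_{j,n}$ with $n\ge md_j$ are linearly independent modulo decomposable elements of $B$, and hence of $R$. By Theorem~\ref{C} and Proposition~\ref{trans}(iii), they freely generate $R$ together with $\bb(\g)-\bb(\g_0)$ further bihomogeneous elements $F_i$. Put
\[
 A=\mathsf{alg}\langle\res R,\ \gS(\g_0)^{\g_0}\rangle\subset\gS(\g)^{\g_0}.
\]
By Section~\ref{ss:pencil}, $A$ contains $\gZ_\times$ and $\cz_0$. It is generated by $\bb(\g,\vth)$ homogeneous elements, namely the $\res F_i$ and the basic invariants of $\g_0$. We shall prove that $A=\overline\gZ$.

\begin{prop}\label{null}
The set $\cN=\{\xi\in\g\mid\xi(s)\text{ is nilpotent for all }s\}$ has codimension at least $\bb(\g,\vth)$.
\end{prop}
\begin{proof}
Fix a $\vth$-stable triangular decomposition and put $\cN'=\{\xi\in\cN\mid\xi_m\in\n\}$. This set is stable under a Borel subgroup of $G_0$, and $\cN=G_0\cdot\cN'$. So $\dim\cN\le\dim\cN'+\dim(\n\cap\g_0)$, and it suffices to prove that $\dim\cN'\le\dim\n$.

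Let $U$ be a small smooth open subset of a component of $\cN'$, and let $\mathcal B$ be the flag variety. The nilpotent element $\xi(s)$ lies in a Borel subalgebra defined over $\bbk(U)(s)$. After shrinking $U$, this gives a morphism $\beta:U\times\mathbb P^1\to\mathcal B$ with $\xi(s)\in T^*_{\beta(\xi,s)}\mathcal B$. Let $\omega(s)$ be the pull-back to $U$ of the symplectic form of $T^*\mathcal B$. It is the differential of the $1$-form $\langle\xi(s),d\beta\rangle$, so $\omega(s)=\sum_{k=1}^ms^k\omega_k$.

On a dense open subset of $U$, the form $\omega(s)$ is also the pull-back under $\xi\mapsto\xi(s)$ of the Kirillov form of a nilpotent orbit. In the same way, $\omega_m$ is the pull-back of a Kirillov form under $\xi\mapsto\xi_m$. Since $\xi(\zeta s)=\vth\xi(s)$, we get $\omega(\zeta s)=\omega(s)$, so $\omega(s)=s^m\omega_m$. But $\xi_m\in\n$, and $\n$ meets each nilpotent orbit in an isotropic subvariety \cite[\S3.3]{CG}. Thus $\omega_m=0$ and $\omega(1)=0$. As $\xi(1)=\xi$, an open subset of $U$ is isotropic in a nilpotent orbit. Hence $\dim U\le\dim\n$.
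\end{proof}

The set $\cN$ is the null fibre of $\gZ_\times$. It follows that the generators of $A$ form a regular sequence. So $A$ is polynomial, $\gS(\g)$ is free over $A$, and $\trdeg\gZ_\times=\trdeg A=\bb(\g,\vth)$.

\begin{lm}\label{smooth}
Suppose that $\xi(s)$ is regular for all $s\in\bbk^\times$, that $\xi$ is regular in $\g_{(0)}^*$, and that $\xi_m$ is regular semisimple in $\g$. Then $\g^*\to\Spec A$ is smooth at $\xi$.
\end{lm}
\begin{proof}
Let $\pi_t$ be the skew form defined by $\xi$ on $\g_{(t)}$. By Theorem~\ref{index} and the hypotheses, $\pi_t$ has corank $l$ for all $t\ne\infty$. By Kostant's theorem, the differentials at $\xi$ of the elements of $\gZ_\times$ span $\sum_{t\ne0,\infty}\ker\pi_t$.

The form $\pi_\infty$ is block triangular, with antidiagonal blocks given by $\ad\xi_m$. So $W=\ker\pi_\infty$ has dimension at most $\dim\g_0+l-\rk\g_0$. This number is $\ind\g_{(\infty)}$ by \cite[Theorem~3.2]{PY21}, so equality holds. Further, $\g_0\subset W$, and $\pi_0|_{\g_0}$ has rank $\dim\g_0-\rk\g_0$. Hence $\pi_0|_W$ has corank at most $l$.

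For a pencil of skew forms with these properties, the Jordan--Kronecker normal form shows that the sum of the kernels has dimension $l+\frac12(\dim\g-\dim W)$, see \cite[Appendix~A]{PY18}. This equals $\bb(\g,\vth)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Part (i) is proved above. Let $\hat A$ be the algebraic closure of $A$ in $\gS(\g)$. It is a normal graded subalgebra of $\gS(\g)^{\g_0}$. Choose a linear subspace $\Lambda\subset\g^*$ of dimension $\bb(\g,\vth)$ that meets $\cN$ only at $0$. Then $\bbk[\Lambda]$ is a finite extension of $A$. The map $\hat A\to\bbk[\Lambda]$ is injective, because its kernel meets $A$ trivially. So $\hat A$ is finite over $A$, its class group is torsion, and $\g^*\to\Spec\hat A$ is equidimensional.

Suppose that $\hat A\ne A$. By purity of the branch locus, some prime divisor $E\subset\Spec\hat A$ has ramification index $k>1$ over $\Spec A$. Let $D$ be a component of the preimage of $E$ in $\g^*$. It is a divisor dominating $E$, so $\g^*\to\Spec A$ is nowhere smooth along $D$. One of the hypotheses of Lemma~\ref{smooth} must therefore fail along $D$.

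The first hypothesis fails only in codimension $2$, since the non-regular elements of $\g$ have codimension $3$. If the third one fails along $D$, then $D$ is defined by a prime element of $\gS(\g_0)^{\g_0}\subset A$. This element vanishes to order one along $D$, which is impossible for $k>1$. Thus every such $D$ is a component of the singular set of $\g_{(0)}^*$, and its equation is a semi-invariant of $\g_{(0)}$.

Choose $f\in\hat A$ whose divisor is a positive multiple of $E$. Then $f$ is a semi-invariant of $\g_{(0)}$ and an invariant of $\g_0$. Hence $f\in\cz_0\subset A$. So, up to a scalar, $f$ is a power of the prime element $h\in A$ that defines the image of $E$. Consequently the divisor of $h$ on $\Spec\hat A$ is $kE$, and $h=g^k$ for some $g\in\gS(\g)$. A power of $g$ is $\g_{(0)}$-invariant, so $g\in\cz_0\subset A$. This contradicts the primality of $h$.

Thus $A$ is the algebraic closure of $\gZ_\times$ in $\gS(\g)$. Elements algebraic over a Poisson-commutative algebra Poisson-commute, so $A$ is Poisson-commutative. Any Poisson-commutative subalgebra of $\gS(\g)^{\g_0}$ containing $\gZ_\times$ has transcendence degree $\bb(\g,\vth)$, and therefore lies in $A$. This applies to $\gZ$, and part (ii) follows.
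\end{proof}

We finish with the involutions. For the four exceptional pairs, denote by $H_{[d]}$ a basic invariant of degree $d$ with $H_{[d]}\circ\vth=\varepsilon_{[d]}H_{[d]}$. Let $H_{[d]}^{i}$ be its component in $\gS^i(\g_0)\otimes\gS^{d-i}(\g_1)$.

\begin{thm}\label{four}
For the four exceptional pairs, $\tilde\gZ=\overline\gZ$. This algebra is freely generated by the basic invariants of $\gS(\g_0)^{\g_0}$, the basic invariants of $\gS(\g_1)^{\g_0}$, and the $H_{[d]}^i$ with $0<i<d$ and $(-1)^{d-i}=\varepsilon_{[d]}$, with the following components omitted.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|c}
(\g,\g_0)&\text{degrees in }\gS(\g_1)^{\g_0}&\text{omitted components}&\trdeg\tilde\gZ\\ \hline
(E_6,F_4)&2,3&H_{[8]}^2,\ H_{[9]}^2,\ H_{[12]}^2,\ H_{[12]}^4&18\\
(E_6,D_5+T_1)&2,4&H_{[9]}^1,\ H_{[12]}^2&22\\
(E_7,E_6+T_1)&2,4,6&H_{[12]}^2,\ H_{[14]}^2,\ H_{[18]}^2,\ H_{[18]}^4&34\\
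(E_8,E_7+A_1)&2,6,8,12&H_{[20]}^2,\ H_{[24]}^2,\ H_{[30]}^2,\ H_{[30]}^4&64
\end{array}
\]
The algebra $\gZ$ is polynomial as well.
\end{thm}
\begin{proof}
By Proposition~\ref{seven}, $R$ is generated by $\cH$ and $\bbk[\g_1]^{G_0}$. The restriction of the latter algebra lies in $\cz_0$. Hence $\res R=\gZ$ and $A=\tilde\gZ$.

For $m=2$, the map $\res$ turns the level into the $\g_0$-degree. By the proof of Proposition~\ref{seven}, we can take for the $F_i$ the basic invariants of level zero together with one coefficient $H_{j,i+d}$ for each nonzero $V_{i+d,d}$ with $0<i<d$. Items (3)--(6) of Section~\ref{s:seven} now give the table. Finally, $\gZ$ is generated by the $\res F_i$ and the $\rk\g_0$ elements $\res H_{j,2d_j}$. Their number is $\trdeg\gZ$, so they are algebraically independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We may assume that $(\g,\g_0)$ is indecomposable. If there is a good generating system, then $\tilde\gZ$ is maximal by the main theorem of \cite{PY18}, and so it equals $\overline\gZ$. The remaining pairs are covered by Theorem~\ref{four}.
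\end{proof}

\end{document}
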